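\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\sect}[1]{\bigskip\begin{center}\textsc{#1}\end{center}\nopagebreak}
\newcommand{\subs}[1]{\medskip\noindent\textbf{\emph{#1}}--- }
\newenvironment{proof}{\noindent\emph{Proof.}\quad}{\hfill$\blacksquare$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title{\textbf{Zeta functions and monodromy for hypersurfaces that are resolved by a constellation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
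\maketitle

{\footnotesize\noindent\emph{\textbf{Abstract.---} We study isolated hypersurface singularities in $n$ variables that have an embedded resolution by blowing up points. No torus action, genericity or nondegeneracy is assumed. We first show that certain exceptional components, called ruled, produce no poles of the zeta functions. For $n\geq 6$ we then prove that every other component yields a root of the Bernstein polynomial. This gives the strong monodromy conjecture for the motivic, $p$-adic and topological zeta functions. For $n=4,5$ we obtain it under inequalities on the multiplicities that hold for all idealistic clusters. Finally we prove the holomorphy conjecture for the whole class, in every dimension.}}

\sect{Contents}
\noindent
1. Introduction\\
2. Constellations\\
3. Conjectures\\
4. Computation of the zeta functions along ruled components\\
5. Analysis of the components that are not ruled\\
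6. Nonvanishing of a residue\\
7. The monodromy conjecture\\
8. The holomorphy conjecture

\sect{1. Introduction}

Igusa's zeta function of a polynomial $f$ over a $p$-adic field counts the solutions of $f=0$ modulo powers of the prime. Denef and Loeser attached analogous topological and motivic zeta functions to a complex polynomial (\cite{DL92}, \cite{DL98}). An embedded resolution gives a list of candidate poles for all these functions, and most candidates cancel. Two conjectures relate the remaining ones to the singularities of $f$ (see \cite{Den}). The first goes back to Igusa.

\medskip\noindent\textbf{Monodromy conjecture.} The real part $s_0$ of a pole is a root of the Bernstein polynomial $b_f$ (strong form). In particular $e^{2\pi i s_0}$ is a local monodromy eigenvalue of $f$ (weak form).

\medskip\noindent The second is due to Denef and concerns zeta functions twisted by a character.

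\medskip\noindent\textbf{Holomorphy conjecture.} A twisted zeta function can only have a pole when some local monodromy eigenvalue of $f$ has an order that is a multiple of the order of the character.

\medskip
For plane curves these are theorems of Loeser \cite{Lo88} and Veys \cite{Ve93}. Lemahieu and Veys \cite{LV} proved the weak monodromy conjecture and the holomorphy conjecture for the topological zeta functions of surfaces that are general for a toric idealistic cluster. Such surfaces are nondegenerate for their Newton polyhedron, and much later work went in that direction. The weak form for nondegenerate polynomials was proved in three variables in \cite{LVP} and \cite{BV}, in four variables in \cite{ELT}, and for simplicial Newton polyhedra in \cite{LPS}. It is also known for superisolated and L\^e--Yomdin surfaces (\cite{ACLM}, \cite{AGGL}). The strong form has recently been established for hyperplane arrangements (\cite{DY}, \cite{Wu}) and for the so-called remarkable poles \cite{BSZ}. See \cite{Sa} for cones over projective hypersurfaces with weighted homogeneous isolated singularities, and \cite{Es} for poles of high order.

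Less is known about the holomorphy conjecture. Besides results on homogeneous polynomials \cite{RV} and suspensions (\cite{DV}, \cite{AGGL}), there are proofs for nondegenerate surfaces \cite{CIL} and for L\^e--Yomdin surfaces \cite{AGGL}.

We keep just one feature of the surfaces in \cite{LV}: they have an isolated singularity whose embedded resolution is obtained by blowing up a constellation of infinitely near points. The constellation need not be toric, the cluster need not be idealistic, $f$ need not be general, and the number $n\geq3$ of variables is arbitrary. Sections 2 and 3 fix the notation. Let $(\nu_j,N_j)$ be the numerical data of the exceptional component $E_j$ created by blowing up $Q_j$. In Section 4 we show that the components of one explicit type, which we call ruled, can be removed from the list of candidate poles. In Section 5 we prove a positivity property of the other components, and in Section 6 we deduce that a residue class on them is nonzero. This leads in Section 7 to the following result.

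\medskip\noindent\textbf{Theorem.} Let $f$ have an isolated singularity at the origin of $\C^n$ that is resolved by a constellation. Suppose that $n\geq6$, or that $n\geq 4$ and the line inequalities of Definition \ref{defline} hold. Then $b_f(-\nu_j/N_j)=0$ whenever $Q_j$ is not ruled, and the strong monodromy conjecture holds for the local motivic, $p$-adic and topological zeta functions of $f$.

\medskip\noindent
The line inequalities hold when $f$ is general for an idealistic cluster, toric or not. In Section 8 we treat the holomorphy conjecture, for which no restriction is needed.

\medskip\noindent\textbf{Theorem.} Let $f$ have an isolated singularity at the origin of $\C^n$, $n\geq 3$, that is resolved by a constellation. If $d$ divides the order of no monodromy eigenvalue of $f$, then $Z^{(d)}_{top,f}=0$. If $f$ is defined over a number field, the local $p$-adic zeta functions with a character of order $d$ also vanish, for almost all primes.

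\medskip\noindent
The second theorem contains the holomorphy theorem of \cite{LV}. The first one does not cover the whole class: it says nothing for $n=3$, and for $n=4,5$ it needs the line inequalities. Example \ref{sharp} shows that without them the assertion on the roots $-\nu_j/N_j$ is false for $n=5$. We do not compare orders of poles with multiplicities of roots.

Finding roots of $b_f$ from nonzero residue classes is Loeser's method (\cite{Lo88}, \cite{Lo90}), and proving such nonvanishing by vanishing theorems goes back to Esnault and Viehweg \cite{EV87}. The closest work to Section 6 is that of Budur, Shi and Zuo \cite{BSZ}. Using logarithmic Akizuki--Nakano vanishing, they show that divisors on the log canonical model give roots; these divisors have $\nu/N\leq1$. We use the same vanishing theorem, together with the filtration by pole order of Griffiths \cite{Gr}, and so also reach components with $\nu/N>1$. Passing from Euler characteristics to the vanishing of cohomology, as in Section 8, is an idea of Denef \cite{Den91}.

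\sect{2. Constellations}

\subs{2.1. Infinitely near points.} Let $f\in\C[x_1,\dots,x_n]$, $n\geq3$, have an isolated singularity at the origin $o$. Let $X$ be a small affine open neighbourhood of $o$. A \emph{constellation} is a sequence of points $Q_1=o,Q_2,\dots,Q_r$ over $o$, each lying on the variety obtained by blowing up the preceding ones. Let $\pi:Y\to X$ be the composition of these blowing-ups. Throughout the article we assume that $f$ is \emph{resolved by the constellation}, that is, $\pi^{-1}(f^{-1}\{0\})$ has normal crossings. We discard the points at which the total transform already has normal crossings. Then every $Q_i$ lies on the strict transform of $f^{-1}\{0\}$, say with multiplicity $m_i\geq1$.

We denote by $E_i$ the exceptional component of $Q_i$ and by $S=E_0$ the strict transform of $f^{-1}\{0\}$ in $Y$. Since the singularity is isolated, $S$ is smooth. As in \cite{CGL} and \cite{LV}, we write
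\begin{itemize}
\item $Q_j\geq Q_i$ if $Q_j$ maps to $Q_i$; then $m_j\leq m_i$;
\item $j\succ i$ if $Q_j>Q_i$ and no point lies between them;
\item $j\to i$ if $Q_j$ lies on the strict transform of $E_i$.
\end{itemize}
Put $B_i=\{k\mid i\to k\}$. Let $N_i$ and $\nu_i-1$ be the orders of $f\circ\pi$ and $\pi^*dx$ along $E_i$, where $dx=dx_1\wedge\dots\wedge dx_n$. Then $N_0=\nu_0=1$ and, for $i\geq1$,
\begin{equation}\label{data}
N_i=m_i+\sum_{k\in B_i}N_k,\qquad \nu_i-1=n-1+\sum_{k\in B_i}(\nu_k-1).
\end{equation}

\subs{2.2. Properties.} At its creation, $E_i$ is a projective space $\PP_i\cong\PP^{n-1}$. On it the strict transform cuts out a hypersurface $V_i$ of degree $m_i$, and the $E_k$ with $k\in B_i$ cut out independent hyperplanes $H_k$. Call a point of $\PP_i$ \emph{bad} if the scheme $V_i$ is singular there, or is not transversal there to the intersection of the $H_k$ through that point.

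We say that $Q_p$ and $Q_{p'}$ are \emph{aligned on $E_i$} if $p\succ i$, $p'\to i$, $p'\neq p$, and either $p'\succ i$ or $p'\succ p$. Such a pair determines a line in $\PP_i$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item The bad points of $\PP_i$ are the $Q_p$ with $p\succ i$. In particular they are finite in number.
\item The divisor $S\cap E_i$ is the strict transform of $V_i$. For $l\to i$, the strict transform of $V_i$ has multiplicity $m_l$ at $Q_l$.
\item If $Q_p$ and $Q_{p'}$ are aligned on $E_i$, then $m_p+m_{p'}\leq m_i+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bad points are the points of $\PP_i$ where the total transform fails to have normal crossings, which gives 1. The divisor $S\cap E_i$ arises from $V_i$ by pulling back and subtracting $m_l$ times the exceptional divisor at each $Q_l$ with $l\to i$. By normal crossings it contains no $E_i\cap E_l$, which gives 2.

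For 3, take affine coordinates $(x,y_1,\dots,y_{n-2})$ centred at $Q_p$ in which the line is $y=0$, with $Q_{p'}$ at infinity if $p'\succ i$. A monomial $x^ay^u$ in the equation of $V_i$ satisfies $m_p\leq a+|u|\leq m_i$. It also satisfies $m_i-a\geq m_{p'}$ if $p'\succ i$, and $a+2|u|-m_p\geq m_{p'}$ if $p'\succ p$. In both cases $|u|\geq m_p+m_{p'}-m_i$. If this number were at least $2$, then $V_i$ would be singular along the line.
\end{proof}

\begin{definition}\label{defline}
The \emph{line inequalities} hold if $m_p+m_{p'}\leq m_i$ whenever $Q_p$ and $Q_{p'}$ are aligned on $E_i$.
\end{definition}

A general element of a finitely supported ideal is resolved by the constellation of base points of the ideal \cite{CGL}; this is the case of an idealistic cluster. Then $S$ moves in a linear system without base points. Its degree on the strict transform of a line in $\PP_i$ is $m_i$ minus the sum of the multiplicities of the points on that line. So the line inequalities hold.

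\begin{example}\upshape
Let $G$ be a form of degree $m$ defining a projective hypersurface with only nodes, and let $\ell$ be a linear form vanishing at no node. Then $f=G+\ell^{m+2}$ is resolved by blowing up the origin and the nodes. If there are more than $n(n-1)$ nodes and no $n$ of them lie in a hyperplane, then in every coordinate system some node lies in the torus, so $f$ is degenerate in all coordinates. If $m=3$ and there are at least two nodes, a line inequality fails, so $f$ is not general for any idealistic cluster.\hfill$\square$
\end{example}

\subs{2.3. Ruled points.}
\begin{definition}
The point $Q_i$ (or the component $E_i$) is \emph{ruled} if there is a $p\succ i$ with $m_p=m_i$ such that at most one of the hyperplanes $H_k$, $k\in B_i$, misses $Q_p$. We call $Q_p$ the \emph{vertex} of $Q_i$.
\end{definition}

\begin{lemma}\label{ruled}
Let $Q_i$ be ruled with vertex $Q_p$. Then $p$ is the only index with $p\to i$, and $E_i$ is a $\PP^1$-bundle over $\PP^{n-2}$. The divisor $E_i\cap E_p$ is a section, and a hyperplane $H_k$ that misses $Q_p$ gives a disjoint section. The traces of all other components on $E_i$ are pulled back from $\PP^{n-2}$.
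\end{lemma}

\begin{proof}
By Lemma \ref{basic}, $V_i$ has multiplicity $m_i$ at $Q_p$. So $V_i$ and the $H_k$ through $Q_p$ are cones with vertex $Q_p$. As there are only finitely many bad points, their bases in $\PP^{n-2}$ are smooth and cross normally. Blowing up $Q_p$ therefore produces the stated configuration. It has normal crossings, so no further point of $E_i$ is blown up.
\end{proof}

\sect{3. Conjectures}

For $I\subset\{0,\dots,r\}$ put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{l\notin I}E_l$. Sums over $I$ run over the sets containing a nonzero index, so that the $E_I^\circ$ stratify $\pi^{-1}\{o\}$. For $d\geq1$ let $J_d$ be the set of $i\in\{0,\dots,r\}$ with $d\mid N_i$.

\subs{3.1. Monodromy.} By A'Campo's formula \cite{AC}, the multiplicity of a primitive $N$-th root of unity, $N\geq2$, as an eigenvalue of the monodromy of $f$ at $o$ is
\begin{equation}\label{acampo}
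(-1)^{n-1}\sum_{i\in J_N}\chi(E_i^\circ).
\end{equation}
The number $1$ is always an eigenvalue, on $H^0$ of the Milnor fibre.

\subs{3.2. Bernstein polynomial.} The local Bernstein polynomial $b_f$ is the monic polynomial of least degree such that $b_f(s)f^s=P\,f^{s+1}$ for some $P\in\mathcal D(X)[s]$, with $X$ small enough. One has $b_f(-1)=0$. If $b_f(s_0)=0$, then $e^{2\pi is_0}$ is an eigenvalue of monodromy \cite{Ma}.

\subs{3.3. Zeta functions.} Let $\LL$ be the class of the affine line in the Grothendieck ring of complex varieties, localised at $\LL$. Put $u_i=\LL^{-\nu_i}T^{N_i}$ and $\Phi_i=(\LL-1)u_i/(1-u_i)$. The local (naive) motivic zeta function and the local topological zeta functions are
\[
Z_{mot,f}(T)=\LL^{-n}\sum_I[E_I^\circ]\prod_{i\in I}\Phi_i,\qquad
Z^{(d)}_{top,f}(s)=\sum_{I\subset J_d}\frac{\chi(E_I^\circ)}{\prod_{i\in I}(N_is+\nu_i)} .
\]
Take a rank one local system of order $d$ on $\C^*$. Its pull-back by $f\circ\pi$ extends to a local system $L_d$ on $Y\setminus\bigcup_{i\notin J_d}E_i$, with nontrivial monodromy around every $E_i$, $i\notin J_d$.

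Suppose that $f$ is defined over a number field. Then so is $\pi$, because the constellation is canonical. For a $p$-adic completion $K$ with maximal ideal $\mathfrak p$ and residue field $\bar K$, and a character $\kappa$ of order $d$ of the group of units, put
\[
Z_{K,f}(s,\kappa)=\int_{\mathfrak p\times\dots\times\mathfrak p}\kappa(\mathrm{ac}\,f)\,|f|^s\,|dx| .
\]
For almost all $K$, Denef proved the following (\cite[\S3]{Den}). If $\kappa$ is nontrivial on $1+\mathfrak p$, the integral is zero. Otherwise it is given by the formula for $Z_{mot,f}$ restricted to $I\subset J_d$, with $\LL$ replaced by $\#\bar K$, with $T$ replaced by $(\#\bar K)^{-s}$, and with $[E_I^\circ]$ replaced by the sum over $E_I^\circ(\bar K)$ of the Frobenius traces of the Kummer sheaf analogous to $L_d$.

\subs{3.4. The statements.} For $Z_{mot,f}$, the strong monodromy conjecture asks that it be a polynomial in $T$ and in fractions $(1-\LL^{-\nu}T^N)^{-1}$ with $b_f(-\nu/N)=0$. For $Z^{(d)}_{top,f}$, and for $Z_{K,f}(s,\kappa)$ with almost all $K$, it asks that the real parts of the poles be roots of $b_f$. The holomorphy conjecture asks that these last two functions have no pole when $d$ divides the order of no eigenvalue.

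\sect{4. Computation of the zeta functions along ruled components}

\begin{proposition}\label{poles}
Let $\mathcal R$ be the set of indices of the ruled points. Then $Z_{mot,f}$ is a polynomial in $T$ and the $(1-u_i)^{-1}$ with $i\in\{0,\dots,r\}\setminus\mathcal R$. The real parts of the poles of $Z^{(d)}_{top,f}$, and of $Z_{K,f}(s,\kappa)$ for almost all $K$, are among the $-\nu_i/N_i$ with $i\notin\mathcal R$.
\end{proposition}

\begin{proof}
Take a maximal sequence $Q_{i_1},\dots,Q_{i_{l-1}}$ of ruled points, each the vertex of the preceding one. Let $Q_{i_l}$ be the vertex of the last one. By Lemma \ref{ruled} and maximality, no other component meeting $E_{i_1}\cup\dots\cup E_{i_{l-1}}$ is ruled. So we may treat these unions one at a time.

Let $H_{i_0}$ be the hyperplane of $\PP_{i_1}$ that misses the vertex. If there is none, put formally $(\nu_{i_0},N_{i_0})=(1,0)$, so that $\Phi_{i_0}=1$. Let $B=B_{i_1}\setminus\{i_0\}$. For $2\leq c<l$ the point $Q_{i_{c+1}}$ does not lie on $E_{i_{c-1}}$, so $H_{i_{c-1}}$ is the one hyperplane of $\PP_{i_c}$ missing the vertex. Hence $B_{i_{c+1}}=B\cup\{i_c\}$ for $1\leq c<l$. By (\ref{data}) the pairs $(\nu_{i_c},N_{i_c})$, $0\leq c\leq l$, form an arithmetic progression.

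The union is fibred in chains of projective lines over $\PP^{n-2}$. Its contribution to $Z_{mot,f}$ is the product of a factor that involves only $\Phi_0$ and the $\Phi_k$, $k\in B$, with
\[
\sum_{c=0}^{l-1}\Phi_{i_c}\Phi_{i_{c+1}}+(\LL-1)\sum_{c=1}^{l-1}\Phi_{i_c}
=(\LL-1)^2\,\frac{u_{i_0}u_{i_l}+u_{i_1}+\dots+u_{i_{l-1}}}{(1-u_{i_0})(1-u_{i_l})}.
\]
To see the equality, send $(1,c)\in\Z^2$ to $u_{i_c}$. Both sides are then $(\LL-1)^2$ times the generating series of the interior lattice points of the cone spanned by $(1,0)$ and $(1,l)$. In the formal case one reads $(\LL-1)/(1-u_{i_0})$ as $\LL$. This proves the first assertion.

Now fix $d$. If $d$ divides all $N_{i_c}$, $0\leq c\leq l$, then $L_d$ is constant on each chain of lines where it is defined, and the same computation applies to the topological and $p$-adic sums. Otherwise $d$ divides no two consecutive $N_{i_c}$. The strata of the union with $I\subset J_d$ are then $\mathbb G_m$-bundles, and $L_d$ is a nontrivial Kummer sheaf on their fibres. Their Euler characteristics and character sums vanish.
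\end{proof}

\sect{5. Analysis of the components that are not ruled}

In Sections 5 to 7 we assume:
\begin{center}
(H)\qquad $n\geq6$, or $n\geq4$ and the line inequalities hold.
\end{center}
Fix a point $Q_j$ that is not ruled. Write $E=E_j$, $m=m_j$, $b=\#B_j$ and $C=S\cap E$. For $l\in B_j$ and for $l\to j$ put $D_l=E_l\cap E$, and let $D=\sum D_l$.

\begin{proposition}\label{positive}
There is a numerical equivalence
\begin{equation}\label{adjoint}
K_E+tC\equiv A+\sum_l\beta_lD_l
\end{equation}
with $A$ an ample $\Q$-divisor and $t,\beta_l\in\Q$, such that
\begin{enumerate}
\item $\beta_l\geq-1$ for all $l$, and $\beta_l<0$ for $l\in B_j$;
\item $t\notin\Z$ and $(n-b)/m<t<n-1$, and moreover $t<1$ if $m=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be the hyperplane class of $\PP_j$. For $l\to j$ let $e_l$ be the total transform in $E$ of the exceptional divisor of $Q_l$. By Lemma \ref{basic},
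\[
K_E\equiv-nh+(n-2)\sum e_l,\qquad C\equiv mh-\sum m_le_l .
\]
Moreover $D_k\equiv h-\sum_{l\to k}e_l$ for $k\in B_j$, and $D_k\equiv e_k-\sum_{l\to k}e_l$ for $k\to j$, where all sums are restricted to $l\to j$. Let $\mu$ be the maximum of the $m_l$ with $l\to j$, attained at some $p\succ j$. Put $\mu=0$ if there is no such $l$.

We first solve (\ref{adjoint}) with the nef class $A=c(h-e_p)$, $c\geq0$, taking $A=0$ if $\mu=0$. The equations are
\begin{equation}\label{rec}
tm=n+c+\sum_{k\in B_j}\beta_k,\qquad
\beta_l=n-2-tm_l+c\,\delta_{lp}+\sum_{k\in B_l\setminus\{j\}}\beta_k\quad(l\to j).
\end{equation}
The second one determines the $\beta_l$ with $l\to j$ recursively. We look for a solution with $t<n-1$, with $\beta_k\in\{-1,0\}$ for $k\in B_j$, and with $\beta_l>-1$ for $l\to j$.

Every $Q_l$ with $l\to j$, $l\neq p$, equals or lies above a point aligned with $Q_p$ on $E$. So for these $l$,
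\begin{equation}\label{others}
m_l\leq m-\mu+1,\quad\text{and}\quad m_l\leq m-\mu\ \text{ if the line inequalities hold.}
\end{equation}

CASE 1: $m=1$. There are no normal crossings at $Q_j$, so the equation of the hyperplane $V_j$ is a linear combination of the equations of the $H_k$. The intersection of the $H_k$ that occur in it consists of bad points, so at least $n-1$ of them occur. If exactly $n-1$ occurred, $Q_j$ would be ruled. Hence $b=n$ and there are no bad points. Take $t=0$ and all $\beta_k=-1$.

CASE 2: $m\geq2$ and $n\mu\leq(n-2)m$. Take $t=n/m$, $c=0$ and $\beta_k=0$ for $k\in B_j$. Since $tm_l\leq n-2$, all $\beta_l$ are nonnegative.

CASE 3: $m\geq2$, $n\mu>(n-2)m$ and $\mu<m$. Put $\rho=m-\mu$, so that $n/m<2/\rho$. Choose $t$ with $\max(1/\rho,n/m)<t<2/\rho$. Take $c=tm-n$ and $\beta_k=0$ for $k\in B_j$. Then $\beta_p=t\rho-2$ lies strictly between $-1$ and $0$. For $l\neq p$ we find by induction
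\[
\beta_l\geq n-2-tm_l+\beta_p=n-4-t(m_l-\rho)\geq0,
\]
using (\ref{others}), (H) and $t<2$.

CASE 4: $\mu=m\geq2$. As $Q_j$ is not ruled, two of the hyperplanes miss $Q_p$. Take $\beta_k=-1$ for these two, $\beta_k=0$ for the other $k\in B_j$, $c=0$ and $t=(n-2)/m$. Then $\beta_p=0$. If there is another $l\to j$, then (\ref{others}) and (H) give $m_l=1$ and $n\geq6$. By induction, $\beta_l\geq n-4-t\geq n-4-(n-2)/2\geq0$.

It remains to perturb the solution. Note that $tm\geq n-b$ by (\ref{rec}). Let $\Delta$ be the sum of the $D_k$ with $k\in B_j$ and $\beta_k=0$. The Picard group of $E$ is generated by $h$ and the $D_l$ with $l\to j$. Hence $C+\Delta\equiv A_0+\sum_{l\to j}\theta_lD_l$ for some ample $\Q$-divisor $A_0$ and some $\theta_l\in\Q$. For a small rational $\varepsilon>0$, replace $t$ by $t+\varepsilon$ and $A$ by $A+\varepsilon A_0$, and add $\varepsilon(\sum\theta_lD_l-\Delta)$ to $\sum\beta_lD_l$.
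\end{proof}

We fix such a solution and put
\[
q=\lfloor t\rfloor,\qquad s_0=-\nu_j/N_j,\qquad \alpha_l=\nu_l+s_0N_l\quad(1\leq l\leq r).
\]

\begin{lemma}\label{monotone}
\begin{enumerate}
\item If $\alpha_k\geq1$ and $Q_l\geq Q_k$, then $\alpha_l\geq1$.
\item We have $s_0+q+1\notin\Z_{\leq0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma_l=n-1+s_0m_l+\sum_{i\in B_l}\min(\alpha_i-1,0)$. By (\ref{data}) we have $\alpha_l-1\geq\gamma_l$. We may assume that $\alpha_i<1$ for all $Q_i<Q_k$, and then $\gamma_k=\alpha_k-1\geq0$. Suppose that $\gamma_l\geq0$ and $l'\succ l$. Then $\alpha_l\geq1$, $B_{l'}\subset B_l\cup\{l\}$ and $m_{l'}\leq m_l$, so $\gamma_{l'}\geq\gamma_l$. This proves 1 by induction.

For 2 we may assume that $s_0\in\Z$. Since $\alpha_j=0$, part 1 shows that the integers $\alpha_k$, $k\in B_j$, are at most $0$. From $0=\alpha_j=n-b+ms_0+\sum_{k\in B_j}\alpha_k$ we get $-s_0\leq(n-b)/m<t$, so $-s_0\leq q$.
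\end{proof}

\sect{6. Nonvanishing of a residue}

\subs{6.1. Twisted de Rham complexes.} Let $\Sigma=E_1+\dots+E_r$, and let $R$ be the localisation of $\C[s]$ at $s=s_0$. Put $c_k=\prod_{i=0}^{k-1}(s+q-i)$ for $k\geq0$. For a divisor $W$ supported on $\Sigma$ we define
\[
\mathcal L_W=\OO_Y\Bigl(W-\sum_{i\geq1}\nu_iE_i-qS\Bigr),\qquad
\mathcal M_k=\sum_{i=0}^kc_i\,\mathcal L_W(iS)\otimes_\C R,\qquad \mathcal M=\bigcup_k\mathcal M_k,
\]
with $\mathcal M_k=0$ for $k<0$. The factors $c_k$ only matter when $s_0$ is an integer. Let
\[
\mathcal K_W=\Omega_Y^\bullet(\log\Sigma)\otimes\mathcal M,\qquad \nabla=d+s\,\frac{df}f\wedge .
\]
If $g$ is a local equation of $S$, then $\partial_g(c_kg^{s+q-k})=c_{k+1}g^{s+q-k-1}$. So $\mathcal K_W$ is a complex, and it is filtered by the subcomplexes $\Fil^a$ with term $\Omega^{a+k}_Y(\log\Sigma)\otimes\mathcal M_k$ in degree $a+k$.

For $k\geq1$ we have $\mathcal M_k/\mathcal M_{k-1}\cong\mathcal L_W(kS)|_S\otimes R$. In terms of the generators $c_kg^{q-k}$, the differential of $\Gr^a$ is $dg\wedge$. As $dg$ is part of a basis of $\Omega^1_Y(\log\Sigma)$, the only cohomology of $\Gr^a$ is in degree $a$. It is the term of degree $a$ of the logarithmic complex
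\[
\mathcal A_W=\Omega_Y^\bullet(\log(\Sigma+S))\otimes\mathcal L_W(-S)\otimes R .
\]
Hence the inclusion $\mathcal A_W\subset\mathcal K_W$ is a quasi-isomorphism.

The form $\omega=c_q\,\pi^*dx$ is a global section of $\Fil^{n-q}\mathcal K_0$ of degree $n$.

\subs{6.2. The residue along $E$.} Now take $W=\sum_{l\to j}\lfloor\beta_l+1\rfloor E_l$. This divisor is effective and does not contain $E$. The residue of $\nabla$ along $E$ is $\nu_j+N_js$, which vanishes at $s_0$. Setting $s=s_0$ and taking the Poincar\'e residue therefore gives a morphism of complexes
\[
\mathrm{Res}:\mathcal K_0\subset\mathcal K_W\longrightarrow\mathcal N[-1],\qquad
\mathcal N=\Omega_E^\bullet(\log D)\otimes_{\OO_Y}\mathcal M/(s-s_0)\mathcal M .
\]
It is $\OO_Y$-linear, so it kills multiples of $f$. We filter $\mathcal N$ in the same way. Since $\sum_{i\geq1}\nu_iE_i$ restricts to $K_E+D$, the computation of 6.1 gives
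\begin{equation}\label{graded}
\Gr^a\mathcal N\simeq\Omega_E^a(\log(D+C))(-M)[-a],\qquad M=K_E+D+(q+1)C-W|_E .
\end{equation}

We use the following form of the logarithmic Akizuki--Nakano theorem. It is the Serre dual of a case of \cite[Theorem 2.1.1]{AMPW}.

\begin{theorem}\label{AN}
Let $\Gamma=\sum\Gamma_l$ be a simple normal crossings divisor on a smooth complex projective variety $E$. Let $M$ be an integral divisor such that $M-\sum\delta_l\Gamma_l$ is ample for some rational numbers $0\leq\delta_l<1$. Then $H^i(E,\Omega^a_E(\log\Gamma)(-M))=0$ for $i+a<\dim E$.
\end{theorem}

\begin{proposition}\label{nonzero}
If $(b,m)\neq(0,2)$, then the class of $\mathrm{Res}\,\omega$ in $\HH^{n-1}(E,\mathcal N)$ is nonzero.
\end{proposition}

\begin{proof}
By Proposition \ref{positive},
\[
M\equiv A+(q+1-t)C+\sum_l(\beta_l-\lfloor\beta_l\rfloor)D_l .
\]
Theorem \ref{AN} and (\ref{graded}) give $\HH^{n-2}(\Gr^a\mathcal N)=0$ for all $a$. Thus $\HH^{n-2}(\mathcal N/\Fil^{n-1-q})=0$, and $\HH^{n-1}(\Fil^{n-1-q}\mathcal N)$ injects into $\HH^{n-1}(\mathcal N)$. It is therefore enough to show that $\mathrm{Res}\,\omega$ is nonzero in $\HH^{n-1}(U,\Gr^{n-1-q}\mathcal N)$, where $U=E\setminus\bigcup_{l\to j}D_l$. This set is the complement of finitely many points in $\PP_j$, and it does not meet $W$.

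Let $\mathcal T$ be the sheaf of vector fields on $\PP_j$ that are logarithmic along the $H_k$. On $U$, the term $\mathcal G_i$ of degree $n-1-i$ of $\Gr^{n-1-q}\mathcal N$ is
\[
\mathcal G_i=(\wedge^i\mathcal T)(-im)|_{V_j}\quad(0\leq i<q),\qquad \mathcal G_q=(\wedge^q\mathcal T)(-qm),
\]
and $\mathrm{Res}\,\omega$ generates $\mathcal G_0$. Its class is nonzero as soon as $H^{i-1}(U,\mathcal G_i)=0$ for $1\leq i\leq q$. For this it suffices that
\begin{equation}\label{bott}
\begin{array}{ll}
H^{i-1}\bigl(U,(\wedge^i\mathcal T)(-im)\bigr)=0&\text{for }1\leq i\leq q,\\[2pt]
H^{i}\bigl(U,(\wedge^i\mathcal T)(-(i+1)m)\bigr)=0&\text{for }1\leq i<q.
\end{array}
\end{equation}
If $q=0$ there is nothing to check, so we may assume $m\geq2$. The cohomological degrees in (\ref{bott}) are at most $q-1\leq n-3$, so we may replace $U$ by $\PP_j$.

If $b\geq1$, then $\mathcal T\cong\OO^{b-1}\oplus\OO(1)^{n-b}$. The sheaves in (\ref{bott}) are then sums of negative line bundles, and (\ref{bott}) holds. If $b=0$, then $\wedge^i\mathcal T=\Omega^{n-1-i}(n)$. By Bott's formula, $H^k((\wedge^i\mathcal T)(c))$ with $k<n-1$ and $c<-i$ is nonzero only for $(k,c)=(n-1-i,-n)$. In the first line of (\ref{bott}) this would mean $n=2i=im$, and in the second $n=2i+1=(i+1)m$. Both are impossible for $m\geq3$.
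\end{proof}

\sect{7. The monodromy conjecture}

The functional equation for $b_f$ produces primitives with poles of unknown order along $\Sigma$. When some $\alpha_l$ is a positive integer, allowing such poles changes the cohomology. The next lemma shows that no class of degree $n$ is lost.

\begin{lemma}\label{inject}
For all large integers $c$, the map $\HH^n(Y,\mathcal K_0)\to\HH^n(Y,\mathcal K_{c\Sigma})$ is injective.
\end{lemma}

\begin{proof}
Put $\mathcal Q=\mathcal A_{c\Sigma}/\mathcal A_0$. By 6.1 it suffices to prove $\HH^{n-1}(\mathcal Q)=0$. Raising the pole order of a logarithmic complex along one component is a quasi-isomorphism if the new residue is invertible. So $\mathcal Q\otimes_R\C(s)$ is acyclic and $\HH^{n-1}(\mathcal Q)$ is a torsion $R$-module. Let a bar denote reduction modulo $s-s_0$. The terms of $\mathcal Q$ are flat over $R$, so the kernel of $s-s_0$ on $\HH^{n-1}(\mathcal Q)$ is a quotient of $\HH^{n-2}(\bar{\mathcal Q})$. We show that this group vanishes. The terms of $\bar{\mathcal Q}$ are coherent with projective support, so we may work in the analytic topology.

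Locally, a logarithmic complex of rank one is the Koszul complex of operators $z_l\partial_{z_l}+\rho_l$, where the $\rho_l$ are the residues, and of the remaining partial derivatives. Hence it is an extension by zero along the components with $\rho_l\notin\Z_{\leq0}$, and a full direct image along those with $\rho_l\notin\Z_{>0}$ (see \cite{EV86}). The residues of $\bar{\mathcal A}_{c\Sigma}$ are $\alpha_l-c$ along $E_l$ and $s_0+q+1$ along $S$. By Lemma \ref{monotone}, for large $c$ we get
\[
\bar{\mathcal A}_{c\Sigma}\simeq\mathcal F:=Ru_*v_!L .
\]
Here $L$ is the local system of horizontal sections on $X\setminus f^{-1}\{0\}$, $v$ is the inclusion of this set in $X\setminus\{o\}$, and $u$ is the inclusion of $X\setminus\{o\}$ in $Y$.

Let $\Sigma^+$ be the union of the $E_l$ with $\alpha_l\geq1$. The map $\bar{\mathcal A}_0\to\bar{\mathcal A}_{c\Sigma}$ is a quasi-isomorphism outside $\Sigma^+$, and $\bar{\mathcal A}_0$ has acyclic stalks on $\Sigma^+$. Therefore $\HH^{n-2}(\bar{\mathcal Q})=\HH^{n-2}(\Sigma^+,\mathcal F)$.

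By Lemma \ref{monotone}, the $Q_l$ with $\alpha_l<1$ form a constellation. Let $X'$ be obtained by blowing it up, and let $S'\subset X'$ be the strict transform of $f^{-1}\{0\}$. Then $\Sigma^+$ is the inverse image of a finite set $\Xi\subset S'$, and $Y\to X'$ is an isomorphism outside $\Xi$. The direct image of $\mathcal F$ is $\mathcal F'=Ru'_*v_!L$, where $u':X\setminus\{o\}\to X'$. By proper base change, $\HH^{n-2}(\Sigma^+,\mathcal F)$ is the sum of the stalks of $\mathcal H^{n-2}(\mathcal F')$ at the points of $\Xi$.

Let $w:X'\setminus S'\to X'$. The open immersions $u'$, $v$ and $w$ are affine, so $\mathcal F'[n]$ and $w_!w^*\mathcal F'[n]$ are perverse \cite[4.1.3]{BBD}. The cone $\mathcal F'|_{S'}[n]$ of the natural map between them thus lies in perverse degrees $-1$ and $0$. Its stalks vanish outside $\Xi$, because those of $\mathcal F$ vanish on $S$. So the stalks of $\mathcal F'$ at $\Xi$ have cohomology only in degrees $n-1$ and $n$.
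\end{proof}

\begin{theorem}\label{roots}
Assume \emph{(H)}. If $Q_j$ is not ruled, then $b_f(-\nu_j/N_j)=0$.
\end{theorem}

\begin{proof}
If $(b,m)=(0,2)$, then $j=1$ and $V_1$ is a smooth quadric, since a singular point would be a vertex. In that case $f$ is a Morse singularity and $b_f=(s+1)(s+n/2)$. We exclude this case from now on.

Suppose that $b_f(s_0)\neq0$, so that $b_f$ is a unit in $R$. Multiply the equation $b_f(s)f^s=Pf^{s+1}$ by $dx$, integrate by parts and divide by $b_f$. This gives
\[
(1-f\varphi)\,dx=\nabla\eta,\qquad \varphi\in\OO(X)\otimes R,\quad \eta\in\Omega^{n-1}(X)[1/f]\otimes R .
\]
As $s_0<0$, the quotient $c_k/c_q$ is a unit of $R$ for every $k\geq q$. Hence $c_q\pi^*\eta$ is a section of $\mathcal K_{c\Sigma}$ for large $c$, and $(1-f\varphi)\omega$ has class zero in $\HH^n(\mathcal K_{c\Sigma})$. By Lemma \ref{inject} it has class zero in $\HH^n(\mathcal K_0)$. Its image under $\mathrm{Res}$ is $\mathrm{Res}\,\omega$, which contradicts Proposition \ref{nonzero}.
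\end{proof}

Together with Proposition \ref{poles} and $b_f(-1)=0$, this proves our first main result.

\begin{theorem}
Assume \emph{(H)}. Then the strong monodromy conjecture holds for $Z_{mot,f}$, for all $Z^{(d)}_{top,f}$, and, if $f$ is defined over a number field, for $Z_{K,f}(s,\kappa)$ with almost all $K$ and all $\kappa$.
\end{theorem}

The bound $n\geq6$ in Theorem \ref{roots} is optimal.

\begin{example}\label{sharp}\upshape
Let $n=5$ and $G=x_2^3+x_0x_3^2+x_1^2x_4-x_0x_2x_4$. Let $g$ be the sum of $G$ and a general combination of the monomials of degrees $5$ to $8$ in $x_0,x_1,x_2,x_4$. Consider the polynomial
\[
f=y_3^8\;g(y_0/y_3,\,y_1/y_3,\,y_2/y_3,\,y_3,\,y_4/y_3).
\]
Here $m_1=8$, and by Bertini's theorem $V_1$ has a single singular point $Q_2$. The total transform at $Q_2$ is $x_3^8g$. So $(\nu_2,N_2)=(9,11)$, $V_2=\{G=0\}$ and $H_1=\{x_3=0\}$.

The bad points of $\PP_2$ are $(1:0:0:0:0)$ and $(0:0:0:0:1)$. In suitable analytic coordinates the total transform at these points is, up to a unit,
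\[
x_3^8z^{11}(uv+z^2+x_3^2+x_1^6)\qquad\text{and}\qquad x_3^8z^{11}(uv+z^2+x_1^2+x_3^6).
\]
Each is resolved by three point blowing-ups, with $N=21,42,63$ and $N=21,34,47$ respectively. Thus $f$ is resolved by a constellation, $Q_2$ is not ruled, and $J_{11}=\{2\}$.

The action $x_i\mapsto\tau^ix_i$ of $\C^*$ preserves $E_2^\circ$ and has no fixed point there, so $\chi(E_2^\circ)=0$. By (\ref{acampo}) no eigenvalue has order $11$. Hence $b_f(-9/11)\neq0$. A proof of the conjecture for the whole class with $n=5$ would therefore need cancellations beyond those of Section 4.\hfill$\square$
\end{example}

\sect{8. The holomorphy conjecture}

We now drop (H), so $n\geq3$ is arbitrary. Fix $d\geq2$; then $0\notin J_d$. We call a variety on which $L_d$ is defined \emph{acyclic} if all its cohomology with compact supports and coefficients in $L_d$ vanishes. The dual of $L_d$ is its complex conjugate, so it gives the same notion. If $E_I\neq\emptyset$ and $l=\max I$, then $Q_l\geq Q_i$ for all nonzero $i\in I$.

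\begin{lemma}\label{affine}
Let $i\in J_d$. Suppose that $E_I^\circ$ is acyclic for every $I\subset J_d$ with $Q_{\max I}>Q_i$. Then $(-1)^{n-1}\chi(E_i^\circ)\geq0$. If $\chi(E_i^\circ)=0$, then $E_I^\circ$ is also acyclic for every $I\subset J_d$ with $\max I=i$.
\end{lemma}

\begin{proof}
For $P\subset B_i\cap J_d$ consider the subset
\[
U_P=\bigcap_{k\in P}H_k\setminus\Bigl(V_i\cup\bigcup_{k\in B_i\setminus J_d}H_k\Bigr)
\]
of $\PP_i$. It is empty, or smooth and affine of dimension $n-1-\#P$. All later centres in $\PP_i$ lie on $V_i$. So $U_P$ is an open subset of
\[
U'_P=E_{P\cup\{i\}}\setminus\bigcup_{l\notin J_d}E_l .
\]
The difference $U'_P\setminus U_P$ is a union of strata that are acyclic by assumption. Hence $H_c^*(U_P)\cong H_c^*(U'_P)$, for $L_d$ and for its dual. By Poincar\'e duality also $H^*(U'_P,L_d)\cong H^*(U_P,L_d)$.

The variety $U'_P$ is the complement of a normal crossings divisor in a smooth projective variety, and $L_d$ has nontrivial monodromy around each component of that divisor. So $H_c^*(U'_P,L_d)\cong H^*(U'_P,L_d)$. Altogether,
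\[
H_c^*(U_P,L_d)\cong H^*(U_P,L_d).
\]
Since $U_P$ is smooth and affine, the left side vanishes below its dimension and the right side vanishes above it. Therefore $\epsilon_P=(-1)^{n-1-\#P}\chi(U_P)$ is nonnegative, and it is zero only if $U_P$ is acyclic.

Now $U_P$ is the disjoint union of the $E^\circ_{P'\cup\{i\}}$ with $P\subset P'\subset B_i\cap J_d$. By inclusion and exclusion,
\[
(-1)^{n-1}\chi(E_i^\circ)=\sum_P\epsilon_P\geq0 .
\]
If the sum is zero, then all $U_P$ are acyclic. By descending induction on $P$, so are all $E^\circ_{P\cup\{i\}}$.
\end{proof}

\begin{proposition}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item The number $d$ divides the order of no eigenvalue of monodromy of $f$.
\item $\chi(E_i^\circ)=0$ for all $i\in J_d$.
\item $E_I^\circ$ is acyclic for all nonempty $I\subset J_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly 3 implies 2, and 2 implies 1 by (\ref{acampo}). Descending induction with Lemma \ref{affine} shows that 2 implies 3.

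Suppose that 2 fails. Let $N$ be the largest $N_i$ with $i\in J_d$ and $\chi(E_i^\circ)\neq0$. Take any $i$ with $N_i=N$. If $Q_l>Q_i$ and $l\in J_d$, then $N_l>N$ by (\ref{data}), so $\chi(E_l^\circ)=0$. By descending induction over these $l$, the hypothesis of Lemma \ref{affine} holds for $i$. Thus $(-1)^{n-1}\chi(E_i^\circ)\geq0$. It follows that (\ref{acampo}) is a sum of nonnegative terms, one of which is positive. So there is an eigenvalue of order $N$, and 1 fails.
\end{proof}

\begin{theorem}
If $d$ divides the order of no eigenvalue of monodromy of $f$, then $Z^{(d)}_{top,f}=0$. If $f$ is defined over a number field, then for almost all $K$ we have $Z_{K,f}(s,\kappa)=0$ for every character $\kappa$ whose order divides the order of no eigenvalue.
\end{theorem}

\begin{proof}
Since $1$ is an eigenvalue, $d\geq2$. By Proposition \ref{criterion} all strata $E_I^\circ$ with $\emptyset\neq I\subset J_d$ are acyclic, for every choice of $L_d$. Their Euler characteristics vanish, which gives the first assertion.

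For the second one, note that $J_d$ is nonempty for only finitely many $d$. By the comparison theorem and generic base change for \'etale cohomology, the reductions of these strata are acyclic for the Kummer sheaves of order $d$, for almost all $K$. By Grothendieck's trace formula all character sums in Denef's formula of 3.3 are zero.
\end{proof}

\end{document}
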